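\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathptmx}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{thm}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\Tr}{\mathsf{Tr}}

\begin{document}

\title[On a theorem of Celikbas and Takahashi]{On a theorem of Celikbas and Takahashi\\ concerning tensor products}
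\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Celikbas and Takahashi proved a theorem that produces Tor-independent modules whose tensor product satisfies a Serre condition that one of the factors fails. It disproves a claim that Huneke and Wiegand had withdrawn. We give a shorter proof of the theorem, in its full generality, by applying the exact sequence that defines the Auslander transpose twice. Neither the depth formula nor the Auslander--Buchsbaum formula is needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a commutative Noetherian ring, not assumed local, and $\md R$ is the category of finitely generated $R$-modules. Our terminology is that of \cite{BH} and \cite{EG}.

The purpose of this note is to simplify the proof of the main theorem of Celikbas and Takahashi \cite[2.4]{CT}, restated below as Theorem \ref{main}. Its background lies in two results of Huneke and Wiegand, the \emph{depth formula} and the \emph{second rigidity theorem}. We quote them for context only.

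\begin{thm}[{Huneke and Wiegand \cite[2.5]{HW}}]
Over a local complete intersection $R$, any two nonzero modules $M,N\in\md R$ with $\Tor^R_{>0}(M,N)=0$ satisfy
\[
\depth(M\otimes_RN)=\depth M+\depth N-\depth R.
\]
\end{thm}

\begin{thm}[{Huneke and Wiegand \cite[2.7]{HW}}]
Over a local hypersurface $R$, if $M,N\in\md R$ have a reflexive tensor product and one of them has rank, then $\Tor^R_{>0}(M,N)=0$.
\end{thm}

We put $\depth 0=\infty$, and say that $L\in\md R$ satisfies $(S_s)$ when $\depth L_\fq\ge\min\{s,\height\fq\}$ for every prime $\fq$. Over a Gorenstein ring, $(S_2)$ is the same as reflexivity \cite[3.6]{EG}. The paper \cite{HW} also asserted affirmative answers to the following question, which is formulated in \cite[1.3]{CT}.

\begin{ques}\label{question}
Let $M,N\in\md R$ be nonzero, where $R$ is a local complete intersection.
\begin{enumerate}[\rm(i)]
\item When $\Tor^R_{>0}(M,N)=0$, does $(S_s)$ pass from $M\otimes_RN$ to both factors?
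\item When $R$ is a hypersurface and one of the factors has rank, does reflexivity pass from $M\otimes_RN$ to both factors?
\end{enumerate}
\end{ques}

Those assertions depended on a faulty convention for the depth of the zero module and were retracted in \cite{HWe}. They are valid over domains \cite[1.3]{CP}, but Theorem \ref{main} refutes both in general. The first example of \cite{CT} was later revisited by Celikbas, Matsui and Sadeghi \cite{CMS}, who verified the reflexivity of its tensor product by a computer calculation, and by Celikbas, Le and Matsui \cite{CLM}, who traced the phenomenon to an $M$-regular sequence that is not $R$-regular. Both papers give conditions that rule out such examples.

The proof in \cite{CT}, the only proof of the general theorem known to us, is not long, but it rests on three separate results. The vanishing of Tor comes from a lemma inspired by work of Dutta \cite[2.7]{CT}. The Serre conditions on $N$ come from the Auslander--Buchsbaum formula. The Serre condition on $M\otimes_RN$ comes from Auslander's depth formula \cite[1.2]{Au}, in a second case analysis. We use none of the three. The assertions on Tor and on projective dimension are read off from the sequence defining the transpose, and the three assertions on Serre conditions, including the negative one, are instances of a single equivalence, Proposition \ref{key}.

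The ingredients are classical. The transpose is due to Auslander and Bridger \cite{AB}, and the case $L=R$ of Proposition \ref{key} is close to their characterization of $n$-torsionfree modules \cite[4.25]{AB}. A related criterion, for a tensor product with a transpose to be maximal Cohen--Macaulay, appears in \cite{KOT}. Applying $\Ext(k,-)$ to a free resolution of length one is a familiar step in the proof of the Auslander--Buchsbaum formula \cite[19.1]{Ma}. The simplification in Section 2 comes from recognizing the resulting kernel as another value of the functor $\Hom_R(X,-)$ that already computes Tor.

\section{Main result and its proof}

Write $(-)^*=\Hom_R(-,R)$. For $X\in\md R$, fix any presentation $P_1\to P_0\to X\to0$ by finitely generated projective modules. The \emph{transpose} $\Tr X$ is the cokernel of $P_0^*\to P_1^*$. We call $X$ \emph{torsion} if it is killed by a non-zerodivisor of $R$. The residue field of $R_\fq$ is denoted by $\kappa(\fq)$. Here are the standard facts that we need.

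\begin{rmk}\label{facts}
Let $X\in\md R$ and let $\fq$ be a prime ideal.
\begin{enumerate}[\rm(i)]
\item For an arbitrary $R$-module $L$ we have $P_j^*\otimes_RL\cong\Hom_R(P_j,L)$ naturally. Left exactness of Hom and right exactness of $\otimes$ thus give an exact sequence
\begin{equation}\label{seq}
0\to\Hom_R(X,L)\to P_0^*\otimes_RL\to P_1^*\otimes_RL\to(\Tr X)\otimes_RL\to0.
\end{equation}
\item For $L\in\md R$, the depth of $L_\fq$ is the infimum of the $i$ with $\Ext^i_{R_\fq}(\kappa(\fq),L_\fq)\ne0$. It is at most $\height\fq$ unless $L_\fq=0$; see \cite[1.2.8 and 1.2.12]{BH}.
\item If $V$ is a $\kappa(\fq)$-vector space, then $\Hom_R(X,V)=\Hom_{\kappa(\fq)}(X\otimes_R\kappa(\fq),V)$. By Nakayama's lemma, this vanishes exactly when $X_\fq=0$ or $V=0$.
\end{enumerate}
\end{rmk}

We now state the theorem.

\begin{thm}[{Celikbas and Takahashi \cite[2.4]{CT}}]\label{main}
Let $n\ge0$, let $\fp$ be a prime ideal of $R$ of height $n+1$ and positive grade, and let $X,M\in\md R$. Put $N=\Tr X$. Suppose that
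\begin{enumerate}[\rm(i)]
\item the ring $R$ satisfies $(S_{n+1})$;
\item the module $X$ is torsion, is not free at $\fp$, and is free at every prime not containing $\fp$;
\item the module $M$ is nonzero, satisfies $(S_{n+2})$, and has $M_\fp=0$.
\end{enumerate}
Then
\begin{enumerate}[\rm(1)]
\item $M\otimes_RN$ satisfies $(S_{n+1})$;
\item $\pd_RN=1$ and $\Tor^R_{>0}(M,N)=0$;
\item $N$ satisfies $(S_n)$ and fails $(S_{n+1})$.
\end{enumerate}
\end{thm}

The following example, which for $n=1$ is \cite[2.5]{CT}, shows how the theorem is applied.

\begin{eg}
Let $R=k[\![x,y,z_0,\dots,z_n]\!]/(xy)$ with $k$ a field. Take $\fp=(y,z_0,\dots,z_n)$, $X=R/\fp$ and $M=R/(x)$. The prime $\fp$ has height $n+1$ and contains the non-zerodivisor $z_0$. Both $R$ and $M$ are maximal Cohen--Macaulay, and $M_\fp=0$ since $x\notin\fp$. So Theorem \ref{main} applies, and Question \ref{question}(i) has a negative answer for $s=n+1$. As $N$ has finite projective dimension, it has rank, so the case $n=1$ also answers Question \ref{question}(ii) in the negative. \qed
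\end{eg}

All the depth computations in the proof are contained in the next proposition.

\begin{prop}\label{key}
Let $s\ge0$ and $X,L\in\md R$, and put $N=\Tr X$. Assume that $L$ satisfies $(S_s)$ and that $\Hom_R(X,L)=0$. Then
\[
N\otimes_RL\text{ satisfies }(S_s)\iff\depth L_\fq>s\text{ for all }\fq\in\Supp X.
\]
\end{prop}

\begin{proof}
Fix a prime $\fq$ and put $m=\min\{s,\height\fq\}$. Write $E^i(-)=\Ext^i_{R_\fq}(\kappa(\fq),(-)_\fq)$, which is zero for $i<0$. These functors are $R$-linear, so they commute with tensoring by finitely generated projective modules. Since $\Hom_R(X,L)=0$, the sequence \eqref{seq} is short exact. For each integer $i<m$ we have $E^i(L)=0$, so the long exact sequence gives an exact sequence
\[
0\to E^i(N\otimes_RL)\to P_0^*\otimes_RE^{i+1}(L)\to P_1^*\otimes_RE^{i+1}(L).
\]
Comparing this with \eqref{seq} for the $\kappa(\fq)$-vector space $E^{i+1}(L)$, we obtain
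\[
E^i(N\otimes_RL)\cong\Hom_R\bigl(X,E^{i+1}(L)\bigr)\qquad\text{for all }i<m.
\]
By Remark \ref{facts}(iii), it follows that $\depth(N\otimes_RL)_\fq\ge m$ if and only if $X_\fq=0$ or $\depth L_\fq>m$. The last inequality is equivalent to $\depth L_\fq>s$, because $\depth L_\fq$ is either infinite or at most $\height\fq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A free module that is torsion is zero, so (ii) gives $\Supp X=V(\fp)$. Every prime in $V(\fp)$ other than $\fp$ has height at least $n+2$, while $M_\fp=0$. Hence (i) and (iii) yield
\[
\depth R_\fq>n\quad\text{and}\quad\depth M_\fq>n+1\qquad\text{for all }\fq\in\Supp X.
\]
In particular no prime in $\Supp X$ is associated to $R$ or to $M$, so $\Hom_R(X,R)=0=\Hom_R(X,M)$.

By \eqref{seq}, therefore, $0\to P_0^*\to P_1^*\to N\to0$ is a projective resolution, and $\Tor_1^R(N,-)\cong\Hom_R(X,-)$. This functor vanishes on $M$ but not on $\kappa(\fp)$, which proves (2).

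Proposition \ref{key} with $(L,s)=(M,n+1)$ proves (1). With $(L,s)=(R,n)$ it shows that $N$ satisfies $(S_n)$. With $(L,s)=(R,n+1)$ it shows that $N$ fails $(S_{n+1})$, since $\depth R_\fp\le\height\fp=n+1$.
\end{proof}

Since Proposition \ref{key} is an equivalence, it also shows how much of hypothesis (iii) is needed.

\begin{rmk}
Keep the assumptions of Theorem \ref{main} on $R$, $\fp$ and $X$, and suppose only that $M\in\md R$ satisfies $(S_{n+1})$. Then $\depth M_\fq>0$ for all $\fq\supseteq\fp$, so $\Hom_R(X,M)=0$ and (2) and (3) hold as before. By Proposition \ref{key}, conclusion (1) holds if and only if $\depth M_\fq\ge n+2$ for all $\fq\supseteq\fp$. At $\fq=\fp$ this forces $M_\fp=0$. Thus the support condition in (iii) is necessary, whereas $(S_{n+2})$ is needed only along $V(\fp)$. \qed
\end{rmk}

\end{document}
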